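\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\dfGC}{\mathsf{dfGC}}
\newcommand{\dfGCo}{\mathsf{dfGC}^{\oplus}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\GCo}{\mathsf{GC}^{\oplus}}
\newcommand{\conn}{\mathrm{conn}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\G}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\ed}{{\bullet\to\bullet}}
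\newcommand{\lp}{\circlearrowleft}

\title{The cohomology of the full directed graph complex\\ from a single homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of V. Dolgushev and C. Rogers describes the cohomology of the full directed graph complex $\dfGC$ through that of Kontsevich's complex $\GC_{1ve}$. We give a short, self-contained proof. We write down one operator on connected graphs whose anticommutator with the dual differential is a triangular matrix. Its diagonal entries are non-negative integers, and they vanish exactly on the graphs that appear in the answer. This removes directions of edges, univalent and bivalent vertices, loops and cut vertices at the same time, with no spectral sequence.
\end{abstract}

\tableofcontents

\section{Introduction}

Graph complexes originate in the work of M. Kontsevich \cite{K-conj}, \cite{K-symp}. They link deformation quantization with the Grothendieck--Teichm\"uller Lie algebra \cite{W-grt}, and they compute rational homotopy groups of embedding spaces \cite{AT}. Applications tend to produce a large graph complex, which one then wants to replace by a small one.

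The large complex studied here is the full directed graph complex $\dfGC$, which governs stable formality quasi-isomorphisms for Hochschild cochains \cite{stable}. It is built from all directed graphs. The small one is Kontsevich's complex $\GC_{1ve}$, built from connected undirected graphs with no cut vertices and no vertices of valency $<3$. Besides $\GC_{1ve}$, the complex $\dfGC$ contains a cocycle of degree $4m-1$ for each $m\ge 0$, namely the polygon with $4m+1$ edges. Sending a symbol $v_{4m-1}$ to this polygon, and products to disjoint unions, one obtains a map
\begin{equation}\label{eq:Psi}
\Psi:\ \bs^{-2}\,\widehat S\Big(\bs^2\GC_{1ve}\ \oplus\ \bigoplus_{m\ge0}\bs^2\,\bbK v_{4m-1}\Big)\ \longrightarrow\ \dfGC .
\end{equation}
Dolgushev and Rogers \cite[Theorem 3.1]{DR} showed that $\Psi$ is a quasi-isomorphism. Our purpose is to give a simpler proof of their result (Theorem \ref{thm:main} below), and hence of its consequence:

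\begin{cor}\label{cor:intro}
Over a field $\bbK$ of characteristic zero,
\[
H^\bullet(\dfGC)\ \cong\ \bs^{-2}\,\widehat S\Big(\bs^2H^\bullet(\GC_{1ve})\ \oplus\ \bigoplus_{m\ge0}\bs^{4m+1}\bbK\Big).
\]
\end{cor}

The existing proofs go in stages. T. Willwacher removes univalent and bivalent vertices in \cite[Proposition 3.4]{W-grt}, and treats cut vertices and directions in Appendices F and K of the same paper. The result on cut vertices goes back to J. Conant, F. Gerlits and K. Vogtmann \cite{CGV}, and the result on directions was generalized by M. \v Zivkovi\'c \cite{Z2}. The detailed proof in \cite{DR} uses two filtrations, describes their associated graded complexes by frames and by decorated forests, computes the cohomology of three complexes of words, and handles polygons and paths separately.

We replace all these stages by one formula. Let $\de$ be the edge contraction differential, dual to the differential of $\dfGC$. We define an operator $h$, which subdivides edges and detaches pieces of a graph at its cut vertices, such that
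\begin{equation}\label{eq:intro}
(\de h+h\de)\,\G\ =\ N(\G)\,\G\ +\ (\text{graphs with more bridges than }\G).
\end{equation}
Here $N(\G)$ is an explicit non-negative integer which is zero only for the polygons and the graphs of $\GC_{1ve}$. The theorem then follows because a triangular matrix with non-zero diagonal entries is invertible.

Several ingredients of $h$ are borrowed. The decomposition of a directed edge into a symmetric and an antisymmetric part appears in \cite[Section 2.3]{Z2}. Homotopies that lengthen strings of bivalent vertices are used on associated graded complexes in \cite[Section 3]{Z1}, and E. Burgunder \cite{Bur} removes bivalent vertices by an explicit homotopy instead of a spectral sequence. Counting bridges and detaching one piece at a cut vertex are the ideas of \cite[Section 2]{CGV}; see also \cite[Section 5]{DR}. An identity of the shape $\de h+h\de=N$ is used on an associated graded complex in \cite{W-tri}. What appears to be new is a choice of weights that makes the subdivision identity exact on the whole directed complex (Proposition \ref{prop:h1}), and the observation that the homotopy for cut vertices can simply be added to it.

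\subsection{Organization of the paper}

Section \ref{sec:dfGC} recalls the complexes, chooses a convenient basis and describes $\de$. Section \ref{sec:main} states the main theorem and its variants, defines $h=h_1+h_2$, and derives the theorem from one identity for each summand. These two identities are checked in Sections \ref{sec:h1} and \ref{sec:h2}. From \cite{DR} we take only the definitions.

\subsection{Notational conventions}

We work over a field $\bbK$ of characteristic zero, and $\bs$ raises degrees by one. We write $\underline S(V)=\bigoplus_{q\ge1}S^q(V)$. All our spaces are graded by the number of vertices, with $v_{4m-1}$ counted as having $4m+1$ vertices. As in \cite[Section 3.1]{DR}, $\widehat S$ is the completion of $\underline S$ with respect to this grading.

A graph consists of a finite non-empty set of vertices and a finite set of half-edges. Each half-edge is attached to a vertex, and the half-edges are paired into edges. Loops and multiple edges are allowed. The set of half-edges at a vertex $v$ is $H(v)$, and its size is the valency of $v$. Isomorphisms are bijections on vertices and on half-edges that respect this structure. To direct an edge is to choose one of its halves as the tail.

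We view a connected graph as a cell complex. A vertex is a \emph{cut vertex} if removing this point disconnects the graph. In particular, the base of a loop is a cut vertex unless the loop is the whole graph. An edge is a \emph{bridge} if removing its interior disconnects the graph.

\section{The complexes $\dfGCo$, $\dfGC$ and the dual differential}\label{sec:dfGC}

The space $\dfGCo$ is spanned by directed graphs with totally ordered edges. For each isomorphism $\vf:\G\to\G'$ of directed graphs one imposes the relation $\G=\sgn(\vf)\,\G'$, where $\sgn(\vf)$ is the sign of the induced permutation of edges. A graph with $n$ vertices and $r$ edges has degree $|\G|=2n-2-r$. If $\dfGC(n)$ is the span of graphs with $n$ vertices, then
\[
\dfGCo=\bigoplus_{n\ge1}\dfGC(n),\qquad \dfGC=\prod_{n\ge1}\dfGC(n).
\]

Let $\G\bullet\G'$ be the sum of all ways to replace a vertex $v$ of $\G$ by $\G'$ and to reattach the half-edges in $H(v)$ to vertices of $\G'$. The edges of $\G$ are placed before those of $\G'$. Let $\G_\bullet$ be the graph with one vertex and no edges, and let $\G_{\ed}$ be a directed \emph{segment}, that is, two vertices joined by one edge. The differential of $\dfGCo$ and $\dfGC$ is
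\begin{equation}\label{eq:pa-def}
\pa\G=\G_{\ed}\bullet\G-(-1)^{|\G|}\,\G\bullet\G_{\ed}.
\end{equation}

\subsection{Plain and twisted edges}

On each edge we replace the two directions by their sum and their difference:
\[
\text{plain edge}=(\rightarrow)+(\leftarrow),\qquad \text{twisted edge}=(\rightarrow)-(\leftarrow).
\]
Thus we consider graphs with ordered edges in which every edge is either plain or twisted, and the twisted edges are directed. Such a graph stands for the sum over all $2^r$ ways to direct its edges, with a factor $-1$ for each twisted edge that is directed against its own direction.

An isomorphism $\vf$ of such graphs must preserve the types of edges but may reverse twisted edges. We define $\sgn(\vf)$ as the sign of the permutation of edges, multiplied by $-1$ for each reversed twisted edge. We have only changed the basis in the two-dimensional space attached to each edge. So $\dfGCo$ is also the span of the new graphs modulo the relations $\G=\sgn(\vf)\,\G'$. Call a graph \emph{odd} if it has an automorphism of sign $-1$, and \emph{even} otherwise. Odd graphs vanish, and representatives of the isomorphism classes of even graphs form a basis.

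From now on, all graphs have plain and twisted edges. A graph is \emph{undirected} if all its edges are plain.

Let $\al$ be a non-empty proper subset of $H(v)$. Replace $v$ by two vertices, carrying $\al$ and $H(v)\setminus\al$ respectively, and join them by a new plain edge $\ve$, placed first in the order. We denote the result by $\G^\al$. It depends only on the unordered pair $\{\al,H(v)\setminus\al\}$, which we call a \emph{splitting} of $\G$.

\begin{lem}\label{lem:pa}
The differential $\pa$ is a derivation of the disjoint union, and $\pa\G_\bullet=\G_{\ed}$. For a connected graph $\G$ with at least one edge,
\begin{equation}\label{eq:pa}
\pa\G=-\sum_{\text{splittings of }\G}\G^\al .
\end{equation}
\end{lem}

\begin{proof}
Since $|\G|\equiv r \pmod 2$, the factor $(-1)^{|\G|}$ in \eqref{eq:pa-def} moves the new edge from the last place to the first. So $\pa\G$ is a sum over the vertices $v$ of $\G$ of local terms with the new edge first, and hence $\pa$ is a derivation. At $v$, the term $\G_{\ed}\bullet\G$ attaches a pendant edge in both directions. The other term is minus the sum, over all subsets $\al\subseteq H(v)$, of the graph in which the new edge points from $\al$ to its complement. For $\G_\bullet$ this gives $2\G_{\ed}-\G_{\ed}$. If $H(v)\ne\emptyset$, the subsets $\emptyset$ and $H(v)$ cancel the pendant edges, and the remaining subsets combine in complementary pairs to give plain edges. The directions of the old edges play no role, so the formula holds in the new basis.
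\end{proof}

Let $\dfGCo_{\conn}$ be the span of connected graphs, and let $C$ be the span of connected graphs other than $\G_\bullet$ and the segments. A segment has no splittings; the plain one equals $2\G_{\ed}$ and the twisted one is zero. So Lemma \ref{lem:pa} gives isomorphisms of complexes
\begin{equation}\label{eq:conn}
\dfGCo\cong\bs^{-2}\,\underline S\big(\bs^2\dfGCo_{\conn}\big),\qquad
\dfGCo_{\conn}=\big(\bbK\G_\bullet\xrightarrow{\ \cong\ }\bbK\G_{\ed}\big)\ \oplus\ C .
\end{equation}

\subsection{Kontsevich's complex $\GC_{1ve}$ and the polygons}

\begin{defi}
A connected undirected graph is \emph{good} if either
\begin{itemize}
\item[(a)] it has no cut vertices and all its vertices have valency $\ge3$, or
\item[(b)] it is a \emph{polygon}, that is, all its vertices are bivalent.
\end{itemize}
The other graphs of $C$ are \emph{bad}. We denote by $G$ and $B$ the subspaces of $C$ spanned by good and by bad graphs, respectively.
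\end{defi}

The graphs in (a) span $\GCo_{1ve}$, and $\GC_{1ve}\subset\dfGC$ is its completion.

Consider the polygon with $k$ edges. Rotation by one step has sign $(-1)^{k-1}$, and for odd $k$ every reflection has sign $(-1)^{(k-1)/2}$. So the polygon is even exactly when $k=4m+1$. We then denote it by $\G^\diamond_{4m+1}$. It has degree $4m-1$, and $\G^\diamond_1$ is twice the directed loop $\G_\lp$. Therefore
\begin{equation}\label{eq:G}
G=\GCo_{1ve}\ \oplus\ \bigoplus_{m\ge0}\bbK\,\G^\diamond_{4m+1}.
\end{equation}

\subsection{Contracting edges}

\begin{defi}
An edge is \emph{frozen} if it is twisted or has a univalent end. It is \emph{contractible} if it is neither frozen nor a loop.
\end{defi}

If the $j$-th edge $e$ of $\G$ is contractible, we write $\G/e$ for $(-1)^{j-1}$ times the graph obtained by collapsing $e$, with the inherited order of edges. Define $\de:C\to C$ by
\[
\de\G=\sum_{e\ \text{contractible}}\G/e .
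\]

\begin{lem}\label{lem:local}
The edge $\ve$ is contractible in $\G^\al$, and $\G^\al/\ve=\G$. An edge $e$ of $\G$ with no half in $\al$ is contractible in $\G^\al$ if and only if it is contractible in $\G$. In that case
\[
\G^\al/e=-(\G/e)^\al .
\]
\end{lem}

\begin{proof}
Neither the split vertex nor the two vertices replacing it are univalent, and $e$ is a loop in $\G^\al$ exactly when it is a loop in $\G$. This proves the statements on contractibility. Contracting $e$ does not lower the valency of the vertex carrying $\al$, so $(\G/e)^\al$ is defined. The two sides of the formula have the same underlying graph, and the sign arises because $\ve$ moves $e$ back by one place.
\end{proof}

Define a bilinear form on $C$ by $\langle\G,\G'\rangle=\sum_{\vf}\sgn(\vf)$, where $\vf$ runs over the isomorphisms $\G\to\G'$. The basis of even graphs is orthogonal, and $\langle\G,\G\rangle=|\mathrm{Aut}(\G)|\neq0$ for even $\G$. So the form is non-degenerate on each of the finite-dimensional spaces $C(n,r)$ spanned by graphs with $n$ vertices and $r$ edges, and $G=B^\perp$.

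\begin{lem}\label{lem:adjoint}
We have $\langle\pa\G,\G'\rangle=-\langle\G,\de\G'\rangle$. In particular, $\de^2=0$.
\end{lem}

\begin{proof}
Take a splitting of $\G$ and an isomorphism $\vf:\G^\al\to\G'$. Then $e=\vf(\ve)$ is contractible, and $\vf$ induces an isomorphism $\bar\vf$ from $\G$ to the graph obtained from $\G'$ by collapsing $e$. If $e$ is the $j$-th edge, then $\sgn(\vf)=(-1)^{j-1}\sgn(\bar\vf)$. Conversely, a pair $(e,\bar\vf)$ determines the splitting, whose two parts come from the two ends of $e$, and it determines $\vf$. Summing over this bijection and using \eqref{eq:pa} gives the formula.
\end{proof}

\section{The main theorem and the plan of its proof}\label{sec:main}

The map $\Psi$ in \eqref{eq:Psi} is the inclusion on $\GC_{1ve}$. It sends $v_{-1}$ to $\G_\lp$, sends $v_{4m-1}$ to $\G^\diamond_{4m+1}$ for $m\ge1$, and sends products to disjoint unions. It restricts to a map
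\[
\Psi^\oplus:\ \bs^{-2}\,\underline S\Big(\bs^2\GCo_{1ve}\ \oplus\ \bigoplus_{m\ge0}\bs^2\,\bbK v_{4m-1}\Big)\ \longrightarrow\ \dfGCo .
\]

\begin{thm}[{Dolgushev--Rogers \cite[Theorems 3.1 and 3.2]{DR}}]\label{thm:main}
Both $\Psi$ and $\Psi^\oplus$ are quasi-isomorphisms.
\end{thm}

The substance of the theorem is its connected case.

\begin{prop}\label{prop:conn}
The subspace $G$ is a subcomplex of $(C,\pa)$, and the inclusion $G\hookrightarrow C$ is a quasi-isomorphism.
\end{prop}

\subsection{Proposition \ref{prop:conn} implies Theorem \ref{thm:main}}

The differential raises both $n$ and $r$ by one. We have $n=r$ for polygons and $n<r$ on $\GCo_{1ve}$. So every summand in \eqref{eq:G} is a subcomplex, which confirms that $\Psi$ and $\Psi^\oplus$ are chain maps.

By \eqref{eq:conn} and Proposition \ref{prop:conn}, the inclusion $G\hookrightarrow\dfGCo_{\conn}$ is a quasi-isomorphism. Up to shifts and a rescaling of $v_{-1}$, the map $\Psi^\oplus$ is obtained from this inclusion by applying $\underline S$. In characteristic zero, $\underline S$ commutes with cohomology, by the K\"unneth formula and the exactness of coinvariants of finite groups. Hence $\Psi^\oplus$ is a quasi-isomorphism.

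The source and the target of $\Psi$ are the products over $n$ of the $n$-vertex parts of the source and the target of $\Psi^\oplus$. Being a cocycle or a coboundary can be tested for each $n$ separately. So $H^\bullet(\Psi)$ is the product of the $n$-vertex components of $H^\bullet(\Psi^\oplus)$, and it is an isomorphism. This proves Theorem \ref{thm:main} and Corollary \ref{cor:intro}. \qed

\subsection{Graphs without loops and other even dimensions}

The two variants of the theorem given in \cite[Sections 3.2 and 3.3]{DR} follow at once.

\begin{cor}
Omitting $v_{-1}$ from \eqref{eq:Psi} gives a quasi-isomorphism to the subcomplex of $\dfGC$ formed by graphs without loops.
\end{cor}

\begin{proof}
Splittings do not create loops. A graph with a twisted loop is odd. A splitting that separates the halves of a plain loop creates two parallel plain edges, and so it gives an odd graph. Thus the graphs with loops and the graphs without loops form complementary subcomplexes. The only good graph with a loop is $\G^\diamond_1$, so $\Psi$ is a direct sum of two maps, according to whether $v_{-1}$ occurs or not.
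\end{proof}

\begin{remark}
For even $d$, the complex $\dfGC_d$ differs from $\dfGC$ only in that a graph has degree $d(n-1)+(1-d)r$. This number has the parity of $r$, so no sign changes. Theorem \ref{thm:main} therefore holds for $\dfGC_d$, with $\bs^{\pm d}$ in place of $\bs^{\pm2}$ and with polygons of degree $4m+1-d$.
\end{remark}

\subsection{The homotopy and the proof of Proposition \ref{prop:conn}}

Let $\G$ be a graph of $C$. The homotopy is made of the two moves in Figure \ref{fig:moves}.

\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=0.58, b/.style={circle,fill,inner sep=1.4pt}]
\node[b] (v) at (0,0) {};
\draw (v) -- (-0.8,0.6); \draw (v) -- (-0.8,-0.6);
\draw (v) -- node[above] {$\eta$} (1.2,0);
\node at (2.1,0) {$\mapsto$};
\node[b] (v1) at (3.7,0) {}; \node[b] (v2) at (5,0) {};
\draw (v1) -- (2.9,0.6); \draw (v1) -- (2.9,-0.6);
\draw (v1) -- node[above] {$\ve$} (v2);
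\draw (v2) -- node[above] {$\eta$} (6.2,0);
\begin{scope}[shift={(9.5,0)}]
\node[b] (u) at (0,0) {};
\draw (u) -- (-0.8,0.6); \draw (u) -- (-0.8,-0.6);
\draw (u) -- (1.5,0.6); \draw (u) -- (1.5,-0.6);
\draw[fill=gray!25] (1.5,0) ellipse (0.4 and 0.8);
\node at (0.5,0.7) {$\al$};
\node at (2.8,0) {$\mapsto$};
\node[b] (u1) at (4.4,0) {}; \node[b] (u2) at (5.7,0) {};
\draw (u1) -- (3.6,0.6); \draw (u1) -- (3.6,-0.6);
\draw (u1) -- node[above] {$\ve$} (u2);
\draw (u2) -- (7.2,0.6); \draw (u2) -- (7.2,-0.6);
\draw[fill=gray!25] (7.2,0) ellipse (0.4 and 0.8);
\node at (6.2,0.7) {$\al$};
\end{scope}
\end{tikzpicture}
\caption{Subdividing at a half-edge $\eta$, and detaching a lobe $\al$}\label{fig:moves}
\end{figure}

Give a half-edge $\eta$ the \emph{weight} $w(\eta)=0$, $1$ or $2$ according as its vertex has valency $1$, $2$ or $\ge3$. If $w(\eta)>0$, write $\G^\eta$ for $\G^{\{\eta\}}$. Put
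\begin{align*}
h_1\G&=\sum_{\eta:\ w(\eta)>0}w(\eta)\,\G^\eta,\\
N_1(\G)&=\sum_{\eta\ \text{in a frozen edge}}w(\eta)\ +\ \#\left\{\begin{array}{c}\text{plain edges joining a bivalent vertex}\\ \text{to a vertex of valency}\ge3\end{array}\right\}.
\end{align*}

Next, partition each $H(v)$ into \emph{sectors}: two half-edges are in the same sector if they lead into the same component of $\G\setminus\{v\}$. Then $v$ is a cut vertex if and only if it has at least two sectors. Moreover,
\begin{equation}\label{eq:bridge}
\text{a half-edge is alone in its sector}\iff\text{its edge is a bridge},
\end{equation}
because both sides say that no cycle runs through this edge. In particular, every non-univalent end of a bridge is a cut vertex. A \emph{lobe} is a sector at a cut vertex that contains at least two half-edges. Put
\[
h_2\G=\sum_{\text{lobes }\al}\G^\al,\qquad N_2(\G)=\#\{\text{lobes of }\G\}.
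\]
Both $h_1$ and $h_2$ are compatible with isomorphisms and their signs, so they are operators on $C$. Let $b(\G)$ be the number of bridges of $\G$.

\begin{prop}\label{prop:h1}
For every graph $\G$ of $C$ we have $(\de h_1+h_1\de)\,\G=N_1(\G)\,\G$.
\end{prop}

\begin{prop}\label{prop:h2}
For every graph $\G$ of $C$, the difference $(\de h_2+h_2\de)\,\G-N_2(\G)\,\G$ is a linear combination of graphs with $b(\G)+1$ bridges.
\end{prop}

These propositions are proved in Sections \ref{sec:h1} and \ref{sec:h2}. Adding them gives \eqref{eq:intro}, with $h=h_1+h_2$ and $N=N_1+N_2$.

\begin{example}
A twisted edge between two vertices of valency $\ge3$ contributes $4$ to $N_1$. A string of $k\ge2$ plain edges that joins two such vertices through bivalent vertices contributes $2$, whatever $k$ is. For two undirected tetrahedra sharing a vertex, $N_1=0$ and $N_2=2$.
\end{example}

\begin{claim}\label{cl:N}
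A graph $\G$ of $C$ is good if and only if $N(\G)=0$. A good graph has no bridges.
\end{claim}

\begin{proof}
A good graph has no frozen edges, no edge from a bivalent vertex to a vertex of higher valency, and no cut vertices. So $N=0$. Having neither univalent vertices nor cut vertices, it has no bridges.

Conversely, let $N(\G)=0$. As $\G$ is not a segment, each edge has a half of positive weight, so no edge is frozen. Thus $\G$ is undirected and all valencies are $\ge2$. No edge joins a bivalent vertex to a vertex of higher valency, so either $\G$ is a polygon or all valencies are $\ge3$. Suppose that $\G$ has a cut vertex. There are no lobes, so by \eqref{eq:bridge} all edges at this vertex are bridges, and their other ends are again cut vertices. By connectedness every edge is a bridge. Then $\G$ is a tree and has a univalent vertex, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conn}]
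The operator $\Delta=\de h+h\de$ commutes with $\de$ and preserves each $C(n,r)$. By \eqref{eq:intro} and Claim \ref{cl:N}, it maps $C$ into $B$: the first term in \eqref{eq:intro} is zero for good $\G$, and the other terms have a bridge. Order the basis of $B\cap C(n,r)$ by the number of bridges. The matrix of $\Delta$ is then triangular, with positive integers on the diagonal. So $\Delta:B\to B$ is bijective.

It follows that $B=\Delta(C)$ is a subcomplex of $(C,\de)$, and that $\Delta$ is an automorphism of this subcomplex. If $z\in B$ and $\de z=0$, then
\[
\Delta^2z=\Delta\,\de hz=\de(\Delta hz)\ \in\ \de(B).
\]
Thus the automorphism $\Delta^2$ acts by zero on the cohomology of $(B,\de)$, and so $B$ is acyclic. Hence the projection $C\to C/B$ is a quasi-isomorphism for $\de$.

Now dualize each finite-dimensional space $C(n,r)$. By Lemma \ref{lem:adjoint}, the subspace $G=B^\perp$ is a subcomplex for $\pa$, and the transpose of the projection is the inclusion $G\hookrightarrow C$. So this inclusion is a quasi-isomorphism.
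\end{proof}

\section{Subdividing edges}\label{sec:h1}

Here we prove Proposition \ref{prop:h1}. In all sums, $e$ runs over contractible edges of $\G$.

Let $\eta$ be a half-edge of positive weight, and let $f$ be the edge containing it. The graph $\G^\eta$ arises from $\G$ by subdividing $f$ into two edges $\ve$ and $f$, which meet at a new bivalent vertex. In $\G^\eta$ the edge $f$ is not a loop, and its other end has the same valency as in $\G$. So $f$ is contractible in $\G^\eta$ exactly when it is not frozen in $\G$. In that case
\[
\G^\eta/f=-\G .
\]
Indeed, if $f$ is the $j$-th edge of $\G$, the contraction carries the sign $(-1)^j$, and moving $\ve$ to the former place of $f$ gives $(-1)^{j-1}$. This term cancels $\G^\eta/\ve=\G$. Lemma \ref{lem:local} accounts for all the other edges, and we obtain
\begin{equation}\label{eq:one-eta}
\de\,\G^\eta=\chi(\eta)\,\G-\sum_{e\,\not\ni\,\eta}(\G/e)^\eta,
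\end{equation}
where $\chi(\eta)=1$ if $f$ is frozen and $\chi(\eta)=0$ otherwise.

The half-edges of $\G/e$ are those of $\G$ that are not in $e$. The ones of weight $0$ are the same in both graphs, since $e$ has no univalent end; we omit them from the sums. Multiply \eqref{eq:one-eta} by $w_\G(\eta)$, sum over $\eta$, and add $h_1\de\G$:
\begin{equation}\label{eq:sum}
(\de h_1+h_1\de)\,\G=\sum_\eta\chi(\eta)\,w_\G(\eta)\,\G\ +\ \sum_e\sum_{\eta\notin e}\big(w_{\G/e}(\eta)-w_\G(\eta)\big)\,(\G/e)^\eta .
\end{equation}

Contracting $e$ merges two vertices of valencies $p,q\ge2$ into one of valency $p+q-2$. If $p=q=2$, or if $p,q\ge3$, no weight changes. Otherwise $e$ joins a bivalent vertex to a vertex of valency $\ge3$, and exactly one weight changes: that of the other half-edge $\eta$ at the bivalent vertex rises from $1$ to $2$. Splitting off this $\eta$ recreates $e$, so $(\G/e)^\eta=\G$. (If $e$ is the $j$-th edge, the sign $(-1)^{j-1}$ occurs twice.)

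Hence the double sum in \eqref{eq:sum} contributes one copy of $\G$ for each plain edge joining a bivalent vertex to a vertex of valency $\ge3$. The right-hand side of \eqref{eq:sum} is therefore $N_1(\G)\,\G$. \qed

\section{Detaching lobes}\label{sec:h2}

Here we prove Proposition \ref{prop:h2}. As in \cite{CGV}, write $\de=\de'+\de''$, where $\de'$ contracts the contractible bridges and $\de''$ contracts the other contractible edges.

Contracting an edge commutes with deleting another edge and does not affect connectedness. So it does not change which of the other edges are bridges. In particular, $\de''$ preserves the number of bridges. If $\al$ is a lobe, then $\ve$ is a bridge of $\G^\al$, because $\al$ is a sector. Since $\G^\al/\ve=\G$, the bridges of $\G^\al$ are $\ve$ and the bridges of $\G$. Hence $(\de''h_2+h_2\de'')\,\G$ is a combination of graphs with $b(\G)+1$ bridges, and it remains to show that
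\begin{equation}\label{eq:h2}
(\de'h_2+h_2\de')\,\G=N_2(\G)\,\G .
\end{equation}

By \eqref{eq:bridge}, no bridge of $\G$ has a half in a lobe $\al$. So Lemma \ref{lem:local} gives
\begin{equation}\label{eq:one-lobe}
\de'\,\G^\al=\G-\sum_e(\G/e)^\al,
\end{equation}
where $e$ runs over the contractible bridges of $\G$.

For such an edge $e$, the graphs $\G$ and $\G/e$ have the same lobes. To see this, let $u$ and $v$ be the ends of $e$. Neither is univalent, so both are cut vertices. Contracting $e$ does not change the sectors at the other vertices. As $e$ is the only connection between its two sides, the sectors at the merged vertex are the sectors at $u$ and at $v$, except for the two halves of $e$, which were not lobes. At least one of these sectors comes from $u$ and at least one from $v$, so the merged vertex is again a cut vertex. Thus no lobe appears or disappears.

Summing \eqref{eq:one-lobe} over all lobes $\al$ now gives $\de'h_2\G=N_2(\G)\,\G-h_2\de'\G$, which is \eqref{eq:h2}. This proves Proposition \ref{prop:h2} and completes the proof of Theorem \ref{thm:main}. \qed

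\end{document}
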